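\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\newcommand{\p}{\mathfrak p}
\title{The complete list of special solutions\\ in a coupled Painlev\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For Hone's pair of coupled Painlev\'e XXXIV equations, a similarity reduction
of the Hirota--Satsuma system, we classify the solutions of transcendence degree
one, two or three over an arbitrary differential field, for all complex values of
the parameters. It follows that the system is strongly minimal precisely off three
known families of lines. The classical solutions form four B\"acklund orbits. One
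of these is a two-parameter family built from an Airy function and its integral,
and we give its tau-functions.
\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
X_j'=-X_j^2-U_j,\qquad L_j'=2X_jL_j-\ell_j\qquad(j=1,2),
\end{equation}
where $U_1=\frac12L_1+\frac32L_2+z$ and $U_2=\frac32L_1+\frac12L_2+z$.
Hone obtained it as a scaling reduction of the Hirota--Satsuma system; eliminating
the $X_j$ leaves two coupled copies of the equation P34. In \cite{H1,H2,H3} he
found solutions expressible through the second Painlev\'e equation P2 on three
families of lines,
\[
\mathcal L_1:\ \ell_1\in2\mathbb Z\text{ or }\ell_2\in2\mathbb Z,\qquad
\mathcal L_2:\ \ell_1\pm\ell_2\in4\mathbb Z,\qquad
\mathcal L_3:\ \ell_1\pm\ell_2\in2+4\mathbb Z,
\]
together with rational and Airy solutions at isolated points. He expected the
solutions to be new transcendents for generic parameters. Here we prove this at
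every point off the lines, and also decide which special solutions exist on them.

Let $K\supset\mathbb C(z)$ be any algebraically closed differential field. For a
solution in some extension of $K$, let $\td$ be the transcendence degree of
$F=K(X_1,X_2,L_1,L_2)$ over $K$. Put $N=L_1+L_2+2X_1X_2+2z$.

\begin{theorem}\label{T1}
Let $(\ell_1,\ell_2)\in\mathbb C^2$. Every solution with $0<\td<4$ is carried by
B\"acklund transformations to one for which
\begin{itemize}
\item[(a)] $\ell_2=0$ and $L_2=0$; or
\item[(b)] $\ell_1=\ell_2$ and $L_1=L_2$; or
\item[(c)] $\ell_1+\ell_2=2$ and $N=0$; or
\item[(d)] $\ell_1=\ell_2=0$ and $L_{1,2}=-(y_+\pm y_-)^2$, where $y_\pm$ solve
$y''=2y^3-zy$ and $y_-\in K$.
\end{itemize}
\end{theorem}

Cases (a), (b), (c) are Hone's reductions on $\mathcal L_1,\mathcal L_2,\mathcal L_3$,
and (d) belongs to his separation of variables at the origin. Following Umemura
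\cite{U}, call a solution \emph{classical} if it lies in a finite tower of algebraic
and strongly normal extensions of $\mathbb C(z)$. This allows quadratures, linear
differential equations and abelian functions.

\begin{theorem}\label{T2}
Up to B\"acklund transformations, the classical solutions of \eqref{sys} are the
following, where $\psi,\psi_1,\psi_2$ are non-zero solutions of $\psi''+z\psi=0$.
\begin{itemize}
\item[(i)] At $(\frac12,\frac12)$: $X_j=0$, $L_j=-z/2$.
\item[(ii)] At $(0,0)$: $X_j=\psi_j'/\psi_j$, $L_j=0$.
\item[(iii)] At $(1,1)$: $X_j=-\psi'/\psi$, $L_j=-z-(\psi'/\psi)^2$.
\item[(iv)] At $(2,0)$: with $\phi''=2z\phi$, $\chi'=\kappa\phi$,
$\kappa\in\mathbb C$ and $\phi\chi\neq0$,
\[
X_1=-\frac{\chi'}\chi,\quad X_2=\frac{\phi'}\phi-\frac{\chi'}\chi,\quad
L_1=-2z+\frac{2\chi''}\chi-\frac{\chi'^2}{\chi^2},\quad L_2=-\frac{\chi'^2}{\chi^2}.
\]
\end{itemize}
The only algebraic solutions are the transforms of {\rm(i)}.
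\end{theorem}

Solutions (i), (iii) and the case $\kappa=0$ of (iv) are given in \cite{H2,H3}.
The two-parameter families (ii) and (iv) are not listed in \cite{H3}.

\begin{corollary}
The system is strongly minimal, that is, $\td\in\{0,4\}$ for all $K$ and all
solutions, if and only if
$(\ell_1,\ell_2)\notin\mathcal L_1\cup\mathcal L_2\cup\mathcal L_3$. In that case no
solution lies in a finite tower over $\mathbb C(z)$ whose steps are strongly normal
or of transcendence degree at most three.
\end{corollary}

For the second order Painlev\'e equations such results go back to Nishioka and
Umemura \cite{N,U}; for P2 see \cite{NO,UW}, and for the link with strong minimality
see \cite{NP}. Our use of weighted leading terms comes from that work. At the origin
of the parameter plane, Theorem \ref{T1} is essentially a statement about two
solutions of P2, of the kind proved by Eagles and Nagloo \cite{EN}. Sasano \cite{Sa}
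has constructed fourth order systems with the same affine Weyl group, and Matsuda has
classified rational solutions for this type (see the introduction of \cite{M}), so we
claim no priority for the rational case of Theorem \ref{T2}. The main new step is the
case $\td=2$, which does not arise in order two. We treat it with a residue theorem
on the invariant surface.

\section{B\"acklund transformations}

Set $\ell_0=2-\ell_1-\ell_2$ and
\[
Y=X_1+X_2,\qquad Z=X_1-X_2,\qquad W=L_1-L_2-YZ .
\]
Then $L_1+L_2=N-2z-\frac12(Y^2-Z^2)$, and \eqref{sys} is equivalent to
\begin{equation}\label{sys2}
\begin{aligned}
Z'&=W,& W'&=2Z^3+(3N-4z)Z+\ell_2-\ell_1,\\
N'&=-YN+\ell_0,& Y'&=\tfrac12Y^2+\Sigma,\qquad \Sigma=2z-2N-\tfrac32Z^2 .
\end{aligned}
\end{equation}
This is a form of Hone's second Hamiltonian system. His B\"acklund transformations
are generated by the interchange $R$ of the indices $1,2$ and the reflections
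\begin{align*}
s_j&:\ X_j\mapsto X_j-\ell_j/L_j,\qquad \ell_j\mapsto-\ell_j\qquad(j=1,2),\\
s_0&:\ Y\mapsto Y-2\ell_0/N,\qquad(\ell_1,\ell_2)\mapsto(2-\ell_2,2-\ell_1),
\end{align*}
where $s_0$ fixes $Z,W,N$. In the notation of \cite{H3}, $S=s_1$ and $T=Rs_0s_1s_2$.
We take $s_j$ to be the identity when $\ell_j=0$. Since $L_j=0$ forces $\ell_j=0$ and
$N=0$ forces $\ell_0=0$, each $s_j$ is defined on every solution and preserves $F$.

The $s_j$ generate an affine Weyl group with mirrors $\mathcal L_1\cup\mathcal L_3$,
and $\mathcal L_2$ is the orbit of the line $\ell_1=\ell_2$. Order $\mathbb C$
lexicographically by real and then imaginary part, writing $\succeq$. Move the real
parts of the parameters into the fundamental triangle, and then use the finite
stabilizer to adjust the imaginary parts. In this way we may assume from now on that
\begin{equation}\label{alc}
\ell_0,\ell_1,\ell_2\succeq0,\qquad\ell_0+\ell_1+\ell_2=2 .
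\end{equation}

\section{Hamiltonians and tau-functions}

The identities of this section are checked by substitution and differentiation.
Put $w=L_1+L_2+2z$, $M_j=L_j'$ and $E_j=L_jX_j^2-\ell_jX_j$. Then
\begin{equation}\label{sl2}
M_j'=2E_j-2U_jL_j,\qquad E_j'=-U_jM_j,\qquad M_j^2-4L_jE_j=\ell_j^2 .
\end{equation}
The Hamiltonian is
\[
h=\tfrac12(E_1+E_2)+\tfrac18(L_1^2+6L_1L_2+L_2^2)+\tfrac z2(L_1+L_2),
\qquad h'=\tfrac12(L_1+L_2),
\]
and the tau-functions of \cite{H3} satisfy $\tau'/\tau=h$ and $\rho'/\rho=2h+Y$.
We also need
\[
g=4E_1E_2+wM_1M_2+w^2L_1L_2,\qquad J=\tfrac12M_1M_2+wL_1L_2 .
\]
Here $g$ is essentially the second integral of the autonomous system \cite{BEF}. We have
\begin{gather}
g'=4J+\ell_2^2M_1+\ell_1^2M_2,\qquad
J^2=L_1L_2g+\tfrac14(\ell_1^2M_2^2+\ell_2^2M_1^2-\ell_1^2\ell_2^2),\label{gJ}\\
J=L_1L_2N-\tfrac12(\ell_1M_2+\ell_2M_1+\ell_1\ell_2).\label{JN}
\end{gather}

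If $L_1L_2\ne0$, write $L_j=q_j^2$, $p_j=q_j'$ and $y_\pm=\frac i2(q_1\pm q_2)$. Then
\begin{equation}\label{ypm}
y_\pm''=2y_\pm^3-zy_\pm-\frac{\ell_1^2}{8(y_++y_-)^3}\mp\frac{\ell_2^2}{8(y_+-y_-)^3}.
\end{equation}
We put $e_\pm=y_\pm'^2-y_\pm^4+zy_\pm^2$.

Let $d$ be the exterior derivative relative to $K$, and let
$\theta=X_1\,dL_1+X_2\,dL_2$. Differentiation acts on forms by
$(f_1\,df_2)'=f_1'\,df_2+f_1\,d(f_2')$. With $\Psi=\frac13(4zh-M_1-M_2)$,
\begin{equation}\label{action}
(\theta+d\Psi)'=d(2h+\ell_1X_1+\ell_2X_2).
\end{equation}
This is an instance of the relation between the action and the tau-function
studied in \cite{IP}.

Give $X_j,q_j,y_\pm$ weight $1$, $L_j$ weight $2$, $M_j$ weight $3$ and $E_j$ weight
$4$; elements of $K$ have weight $0$. The \emph{leading system} is the part of top
weight, obtained by dropping $z$ and the $\ell_j$. Its only equilibrium is the origin.
Its non-zero self-similar solutions are $X_j=a_j/t$, $L_j=b_j/t^2$, $h=m_0/t$, as
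follows up to $R$; here $m_j=m_0+a_j$.
\begin{equation}\label{bal}
\begin{array}{c|ccccc}
(a_1,a_2)&(1,0)&(1,1)&(-1,-1)&(-1,-2)&(-1,3)\\
(b_1,b_2)&(0,0)&(0,0)&(-1,-1)&(-4,0)&(-4,0)\\
(m_0,m_1,m_2)&(0,1,0)&(0,1,1)&(1,0,0)&(2,1,0)&(2,1,5)
\end{array}
\end{equation}

\section{Special lines}

This section proves Theorem \ref{T1}. If $L_1L_2N=0$ we are in case (a) or (c), up
to $R$. So we assume $L_1L_2N\neq0$, and show that $\td\ne1,3$ and that $\td=2$ leads
to (b) or (d).

\subsection{An averaging lemma}

A \emph{degree} is minus a discrete valuation that is trivial on $K$. Our degrees
will satisfy $\deg f'\le\deg f+1$, a property that passes to finite extensions and
completions. Differentiation then induces a $K$-linear derivation $\partial$ on
leading forms. Forms killed by $\partial$ are called \emph{steady}. A bar denotes the
part of a quantity whose degree equals its weight, which may be zero. We write
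$\psi\equiv0$ if $\psi$ is a steady form plus a form in the image of $\partial$.

Suppose that the completion contains a closed subfield $\mathcal K\supset K$ whose
leading forms are exactly the steady ones. By successive subtraction, each $f$ splits
as $f_0+f_1$, where $f_0\in\mathcal K$ and $f_1$ is zero or has a non-steady leading
form. Put $\osc f=\deg f_1=\inf_{k\in\mathcal K}\deg(f-k)$.

\begin{lemma}\label{avg}
Assume that no non-zero steady form is in the image of $\partial$, and that
$\osc k'\le\deg k-2$ for $k\in\mathcal K$. If $\deg(r-1)<0$ and $r'/r=k+\psi$ with
$k\in\mathcal K$ and $\deg\psi\le-2$, then the part of $\psi$ of degree $-2$ is
$\equiv0$.
\end{lemma}

\begin{proof}
Split $\log r=f_0+f_1$ into terms of negative degree. Then
$\osc(\psi-f_1')=\osc f_0'<-2$. If $f_1\neq0$, then $f_1'$ has a non-steady leading
form, of degree $\deg f_1+1$. Hence $\deg f_1\le-3$, and the terms of degree $-2$ give
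the claim.
\end{proof}

\subsection{Transcendence degree three}

Treat $X_j,L_j$ as indeterminates, with the degree given by the weights. If $\td=3$,
the solution satisfies an irreducible polynomial $f$ with
$f'=(c_1X_1+c_2X_2+k)f$, where $c_1,c_2,k\in K$.

The forms $\bar y_\pm$ are functions on the product of the elliptic curves
$(\partial\bar y_\pm)^2=\bar y_\pm^4+\bar e_\pm$ over the algebraic closure of
$K(\bar e_+,\bar e_-)$, and $\partial$ is a translation-invariant vector field. Both
curves have complex multiplication by $\mathbb Z[i]$. An invariant curve would be a
translate of a subgroup, forcing $(\bar e_-/\bar e_+)^{1/4}\in\mathbb Q(i)$, so there is
none. Therefore, if $\partial\xi=k_0+k_+\bar y_+^2+k_-\bar y_-^2$ with steady
coefficients, then $\xi$ has poles only where $\bar y_\pm$ do. These poles are simple,
with residue $-k_\pm$ in the local time. The residue theorem on each factor gives
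$k_\pm=0$, so $\xi$ has no poles and $k_0=0$. Thus Lemma \ref{avg} applies with
$\mathcal K$ the closure of $K(e_+,e_-)$, and $\bar y_+^2,\bar y_-^2$ are independent
modulo $\equiv$.

We have
$\partial\bar f/\bar f=c_1\partial\bar q_1/\bar q_1+c_2\partial\bar q_2/\bar q_2$.
Residues along $\bar q_j=0$ show that $c_j\in\mathbb Z$, so
$\bar f=\bar q_1^{\,c_1}\bar q_2^{\,c_2}\Phi(\bar e_+,\bar e_-)$ with $\Phi$ rational.
Apply Lemma \ref{avg} to $r=fq_1^{-c_1}q_2^{-c_2}/\Phi(e_+,e_-)$, using
$q_j'/q_j=X_j-\ell_j/(2L_j)$ and $\deg(e_\pm'-y_\pm^2)<0$. This gives
\[
\sum_j\frac{c_j\ell_j}{2\bar L_j}\equiv
\sum_\pm\frac{\partial\log\Phi}{\partial e_\pm}\,\bar y_\pm^2 .
\]
On the other hand,
\[
\partial\Bigl(\frac{\partial\bar y_+\mp\partial\bar y_-}{\bar y_+\pm\bar y_-}\Bigr)
=\bar y_+^2-\bar y_-^2+\frac{\bar e_+-\bar e_-}{\bar L_{1,2}} .
\]
Hence $\Phi$ is a multiple of $(e_+-e_-)^{n_0}$, where
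$2n_0=-c_1\ell_1-c_2\ell_2$. Now
$\bar q_1\bar q_2\bar N=-2(\bar e_+-\bar e_-)$, so after scaling
$\bar f=L_1^{n_1}L_2^{n_2}\bar N^{n_0}$ with $2n_j=c_j+n_0$. The exponents are
non-negative integers, and
\[
n_0\ell_0+2n_1\ell_1+2n_2\ell_2=0 .
\]
By \eqref{alc} each term vanishes. Thus $f_*=L_1^{n_1}L_2^{n_2}N^{n_0}$ satisfies
$f_*'=(c_1X_1+c_2X_2)f_*$, and $(f/f_*)'=kf/f_*$. As $f/f_*-1$ has negative degree and
no non-zero steady form is a derivative, $k=0$. Then $f-f_*$ has the same cofactor as
$f$ and smaller weight. But the cofactor determines $n_0,n_1,n_2$, and so the weight.
Hence $f=f_*$, contrary to $L_1L_2N\ne0$.

\subsection{Transcendence degree one}

Now $F$ is the function field of a curve. At a place $\p$ where some $X_j$ or $L_j$
has a pole, normalize the degree by $\max_j(\deg X_j,\frac12\deg L_j)=1$. Expanding in
a coordinate that attains the maximum shows that $\deg f'\le\deg f+1$. The leading
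forms span a ray invariant under the leading system, so they are given by \eqref{bal},
with some $t\in F$ such that $\deg t=-1$ and $t'=1+o(1)$. From
$h'=\frac12(L_1+L_2)$ we get $h=m_0/t+o(1/t)$.

If $\theta+d\Psi\sim kt^{-n}dt$ with $n>0$, then its derivative is
$\sim-nkt^{-n-1}dt$. So \eqref{action} shows that $\theta+d\Psi$ has at most a simple
pole, with
\[
\Res_\p\theta=(\ell_0m_0+\ell_1m_1+\ell_2m_2)\ord_\p t .
\]
Put $d_j=\sum_\p m_j\ord_\p t\ge0$. These numbers are not all zero. The residue theorem
gives $\sum\ell_jd_j=0$, so $d_j=0$ whenever $\ell_j\ne0$.

If $\ell_j=0$ with $j\in\{1,2\}$, then $L_j'=2X_jL_j$ gives
$\ord_\p L_j=2a_j\ord_\p t$ at these places, while $L_j$ is regular elsewhere. Hence
$d_j\le d_0$; this also holds when $\ell_j\ne0$. In the same way $\ell_0=0$ gives
$2d_0\le d_1+d_2$, by using $N$. If $\ell_0\ne0$ then $d_0=0$. If $\ell_0=0$ then one of
$d_1,d_2$ vanishes, so $2d_0\le d_0$. In both cases all the $d_j$ vanish, a
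contradiction.

\subsection{The boundary of an invariant surface}

Let $\td=2$. Introduce a constant $\epsilon$, and let $\mathcal R$ be the integral
closure of $K[\epsilon,\epsilon^2L_j,\epsilon^3M_j,\epsilon^4E_j]$ in $F(\epsilon)$,
graded by powers of $\epsilon$. Then $\overline V=\operatorname{Proj}\mathcal R$ is a
normal projective surface with function field $F$. Let $V$ be its affine part
$\epsilon\ne0$. Each component $B$ of the boundary $\epsilon=0$ defines a degree
$\deg=-\ord_B/\ord_B\epsilon$.

In characteristic zero, a derivation of a Noetherian domain preserves its integral
closure \cite{Se}, and also the minimal primes of any ideal that it preserves. Apply
this to $\epsilon\,d/dz$. We obtain $\deg f'\le\deg f+1$. The forms
$\bar L_j,\bar M_j,\bar E_j$ solve the leading system and generate a field of
transcendence degree two.

We also find that a point on two boundary components lies over an invariant ray, that
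is, over a solution $L_j=b_j/t^2$ of the leading system. Call a boundary point
\emph{principal} if it lies over $b=(-1,-1)$, \emph{exceptional of kind $1$ or $2$} if
it lies over $b=(-4,0)$ or $(0,-4)$, and \emph{ordinary} otherwise. An ordinary point
lies on only one component.

Normality gives a \emph{maximum principle}. Let $f$ be regular on $V$, and let
$\lambda$ be a coordinate of weight $n$ with $\bar\lambda(x)\ne0$. If $\deg f\le s$ on
all components through $x$, then $f/\lambda^{s/n}$ is regular at $x$. (For a fractional
exponent, take an integer power of the quotient.)

For each $B$ we pass to a finite extension containing $q_1,q_2$ and an element
$\Lambda$ of degree one with steady leading form, specified below, together with the
roots of $\Lambda$ that we need. Leading coefficients with respect to $\Lambda$ are then
functions on a smooth projective curve $C$ covering $B$, and $\partial=d/dt$ for a
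differential $dt$ on $C$. Note that
\[
\partial^2\bar y_\pm=2\bar y_\pm^3,\qquad\bar h=-\bar e_+-\bar e_-,\qquad
\bar g=(2\bar p_1\bar p_2+\bar w\bar q_1\bar q_2)^2=4(\bar e_+-\bar e_-)^2 .
\]

\begin{lemma}\label{types}
After choosing the signs of $q_1,q_2$, each $B$ has one of the following types.
\begin{itemize}
\item[\rm I.] $\bar e_+\ne0$ and $\bar y_-=0$.
\item[\rm II.] $\bar e_+=\bar e_-\ne0$ and $\bar L_1\bar L_2\neq0$.
\item[\rm III$_1$.] $\bar e_+\neq0$ and $\bar y_+=\bar y_-$, so that $\bar L_2=0$.
\item[\rm IV$_1$.] $\bar y_\pm=1/(t\mp1)$, so that $\bar L_1=-4t^2/(t^2-1)^2$ and
$\bar L_2=-4/(t^2-1)^2$.
\item[] {\rm III$_2$} and {\rm IV$_2$}: the images of {\rm III$_1$} and {\rm IV$_1$}
under $R$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\bar e_+=\bar e_-=0$, then each $\bar y_\pm$ is zero or has the form
$\pm1/(t-t_\pm)$. For transcendence degree two, both must be non-zero with
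$t_+\ne t_-$. Scaling $\Lambda$ gives type IV.

Otherwise we may suppose $\bar e_+\ne0$. Take $\Lambda^4=h$ if $\bar e_+=\bar e_-$,
and $\Lambda^4=e_+$ if not. Then $dt$ is pulled back from an elliptic curve, so it is
holomorphic and not exact. Also $\Lambda'/\Lambda=\gamma\Lambda^{-2}+\cdots$, where
$\gamma=\bar w/8=-\frac14(\bar y_+^2+\bar y_-^2)$ or $\gamma=\bar y_+^2/4$ respectively.

Let $t_Q$ be the primitive of $dt$ that vanishes at $Q\in C$, and put
$\langle\psi\rangle=\sum_Q\Res_Q(t_Q\psi\,dt)$. This functional vanishes when
$\psi\equiv0$, and $\langle\bar y_\pm^2\rangle$ is the number of poles of $\bar y_\pm$.
Hence $\gamma\not\equiv0$. Lemma \ref{avg} applies, with $\mathcal K$ a field of Puiseux
series in $1/\Lambda$ over $K$, and shows that
\begin{equation}\label{key}
f'/f=\psi\Lambda^{-2}+o(\Lambda^{-2})\quad\Longrightarrow\quad
\psi\equiv(\deg f)\,\gamma .
\end{equation}

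If $\bar e_-=0$ then $\bar y_-=0$, for otherwise $dt=\pm d(1/\bar y_-)$. This is type I.
It remains to exclude $\bar e_+=1$, $\bar e_-=\lambda^4\ne0,1$. In that case $C$ has two
maps to the curve $(\partial y)^2=y^4+1$, which pull back its invariant differential to
$dt$ and $\lambda\,dt$. Therefore $\lambda\in\mathbb Q(i)$, and the ratio of their
degrees is $|\lambda|^2$. Applying \eqref{key} to $e_-$ gives
$\bar y_-^2\equiv\lambda^4\bar y_+^2$. Taking $\langle\cdot\rangle$ yields
$|\lambda|^2=\lambda^4$, so $\lambda^4=1$, a contradiction.
\end{proof}

The poles of $\bar y_\pm$ are principal points in types I, II and IV, and exceptional
points of kind $j$ in type III$_j$. The points over $t=\infty$ in type IV$_j$ are
exceptional of kind $j$. All other points are ordinary.

\begin{lemma}\label{one}
On a component of type {\rm I}, $y_-=\eta+k\Lambda^{-3}+o(\Lambda^{-3})$ with
$\eta,k\in K$. If $\ell_1=\ell_2=0$ then $y_-=\eta$.
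\end{lemma}

\begin{proof}
Suppose that $\deg y<1$ and $y''=2y^3-zy+O(\Lambda^{-a})$. Split $y=y_0+y_1$ as above,
and let $\nu=\deg(\Lambda\,dy_0/d\Lambda)$. Since $\gamma\not\equiv0$, there is no
cancellation and $\osc y'=\max(\osc y+1,\nu-2)$. Consequently
$\osc y''\ge\max(\osc y+2,\nu-1)$. But
$\osc(2y^3-zy)\le\osc y+\max(2\deg y,0)$, and $2\deg y<2$. It follows that
\[
\osc y\le-a-2,\qquad\nu\le1-a .
\]
By \eqref{ypm} we may take $y=y_-$ and $a=3$, so $\deg y_-\le0$. Next,
$(e_+^{-1}y_+^{-1})''=2y_+^{-3}+O(\Lambda^{-5})$. So we may take
$y=y_--(\ell_2^2-\ell_1^2)/(16e_+y_+)$ and $a=4$, which proves the first claim. If
$\ell_1=\ell_2=0$, then $a$ is arbitrary for $y=y_-$.
\end{proof}

\begin{lemma}\label{small}
On components of types {\rm II, III, IV} we have $\deg g\le2$ and $\deg J\le3$. At an
exceptional point of kind $1$, the function $J/M_1$ is regular, with value
$\pm\ell_2/2$.
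\end{lemma}

\begin{proof}
For types II and III we may assume $\bar L_1\ne0$. Define
\begin{gather*}
A=4X_1^2E_2+2wX_1M_2+w^2L_2,\qquad G=2X_1E_2+\tfrac12wM_2,\\
\tilde g=g+4G-\ell_2^2L_1-(2-\ell_1)^2L_2 .
\end{gather*}
From \eqref{sl2} we find $G'=-\frac12A-J+(1-\ell_1)M_2+\frac12\ell_2^2$, and
\begin{equation}\label{AG}
L_1A=g+2\ell_1G,\qquad G^2=E_2A+\tfrac14\ell_2^2w^2,\qquad\tilde g'=-2A+2\ell_2^2 .
\end{equation}
As $\bar g=0$, we get $\bar A=\bar G=0$, and so $\bar X_1\bar M_2=-\bar w\bar L_2$.
The form $u=\bar E_2/\bar L_1+\bar L_2$ has $\partial u=-\bar G/\bar L_1=0$, and
\[
\frac{\bar h}{\bar L_1}+\frac{\bar w}8
=\frac u4+\partial\Bigl(\frac{\bar M_2}{8\bar L_1}-\frac{\bar X_1}2\Bigr).
\]
Since $\bar h=1$, this says that $1/\bar L_1\equiv-\gamma$.

Suppose that $\mu=\deg A>0$. By \eqref{AG}, $\deg G\le2+\mu/2$. Hence
$\tilde g\sim L_1A$ has degree $2+\mu$, and $\tilde g'/\tilde g\sim-2/L_1$. Then
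\eqref{key} gives $2\gamma\equiv(2+\mu)\gamma$, which is false. So $\deg A\le0$, and
\eqref{AG} gives $\deg G\le2$ and $\deg g\le2$.

For type IV, let $x$ be an exceptional point, say of kind $1$. Suppose that the maximum
$s$ of $\deg g$ over the components through $x$ exceeds $2$. It is then attained on
type IV$_1$. There \eqref{gJ} gives $\deg g'\le2+s/2<s+1$, so the leading coefficient of
$g$ lies in $K$. Thus $g/L_1^{s/2}$ grows like $t^s$ as $t\to\infty$, contrary to the
maximum principle.

The bound on $J$ now follows from \eqref{gJ}. Both $J/M_1$ and $g/L_1$ are regular at
$x$. Divide the second identity of \eqref{gJ} by $M_1^2$ and use
$\bar L_2(x)=\bar M_2(x)=0$ to obtain the stated value.
\end{proof}

\begin{lemma}\label{three}
On a component of type {\rm III$_1$} put $\delta=\deg L_2<2$. The leading coefficients
of $L_2$, $M_2$, $E_2$ are $k\bar p_1^2$, $2k\bar p_1\partial\bar p_1$,
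$k(\partial\bar p_1)^2$ with $k\in K$, and $\delta>-1$ if $\ell_2\ne0$. Such a component
meets a component of type {\rm IV$_1$}.
\end{lemma}

\begin{proof}
We have $L_2'''+4U_2L_2'+2U_2'L_2=0$. At leading order this is the symmetric square of
$\partial^2\psi+\frac32\bar q_1^2\psi=0$, which has the solutions $\bar p_1$ and
$t\bar p_1+\bar q_1$. Since $dt$ is not exact, $t$ is transcendental over $K(C)$. Hence
the only solutions of the symmetric square in $K(C)$ are the multiples of
$\bar p_1^2$. The other two coefficients follow from \eqref{sl2}. The terms of degree
$2\delta+2$ in $M_2^2-4L_2E_2=\ell_2^2$ cancel, which gives $\delta>-1$ when
$\ell_2\neq0$.

Let $x$ be an exceptional point of the component. If all components through $x$ had type
III$_1$, take one with the largest $\delta$. On it $L_2/L_1^{\delta/2}$ behaves like
$t^{\delta-4}$ at $x$, contrary to the maximum principle.
\end{proof}

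\subsection{Residues on the surface}

A rational two-form has a residue $\res_{\Gamma,\p}$ for each curve
$\Gamma\subset\overline V$ and each place $\p$ of $\Gamma$. If $\alpha$ is regular along
$\Gamma$, then
$\res_{\Gamma,\p}(\alpha\wedge d\log f)=\ord_\Gamma f\cdot\Res_\p(\alpha|_\Gamma)$.
Exact forms have zero residues. Parshin's reciprocity laws \cite{P} state that
\begin{itemize}
\item[(R1)] the residues at all places of a fixed complete curve sum to zero;
\item[(R2)] the residues along all branches through a fixed point sum to zero.
\end{itemize}
At a singular point of a normal surface, (R2) follows by resolving the point and
applying (R1) to the exceptional curves. We use the forms
$\varpi_j=\theta\wedge d\log L_j$. Explicitly,
\[
\varpi_1=\tfrac12(M_2+\ell_2)\,d\log L_2\wedge d\log L_1 .
\]
The polar curves of $\varpi_1$ in $V$ lie in $L_1=0$ and, if $\ell_2\ne0$, in
$\Theta=\{L_2=0,\ M_2=\ell_2\}$. Assign $\varpi_2$ to the components of types III$_2$ and
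IV$_2$, and $\varpi_1$ to all the others. By (R1), the residues of the assigned forms
along the boundary sum to zero. We regroup this sum by points.

On type I, $\varpi_1$ is a constant multiple of
$(M_2+\ell_2)\,dy_+\wedge d(y_--\eta)/(q_1q_2)$. By Lemma \ref{one} this has negative
degree, so it has no pole along $B$ and contributes nothing.

\begin{lemma}\label{princ}
The total contribution of the principal points is zero.
\end{lemma}

\begin{proof}
No affine polar curve of $\varpi_1$ passes through a principal point. So by (R2) the
claim would hold if $\varpi_1$ were assigned to every component. It remains to show that
the residues of $\varpi_1-\varpi_2=\theta\wedge d\log(L_1/L_2)$ at the principal points of
the components of type IV$_2$ sum to zero.

On these components $\bar Z=-1/t$, $\bar W=\bar Z^2$, $\bar N=0$ and
$\bar Z/\bar Y=(t^2-1)/(3t^2+1)$. Put $v=1/Y$ and $\tilde N=Y(NY-2\ell_0)$. Then
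\[
N=\tilde Nv^2+2\ell_0v,\qquad v'=-\tfrac12-\Sigma v^2,\qquad
\tilde N'=2(\tilde Nv+\ell_0)\Sigma,
\]
and modulo exact forms
\[
2\theta=Y\,dN+Z\,dW=2\ell_0\,dv/v+\tilde N\,dv+Z\,dW .
\]
Let $V'$ be the normalization of $\operatorname{Spec}K[\xi_1,\dots,\xi_4]$, where
\[
(\xi_1,\xi_2,\xi_3,\xi_4)=(1/Z,\ Zv,\ W/Z^2-1,\ \tilde N/Z^4).
\]
The derivation $\xi_1\,d/dz$ is polynomial in these coordinates and preserves the ideal
$(\xi_1)$. On $\xi_1=0$ it is non-zero at the origin and tangent to the $\xi_2$-axis.
Hence every component of $\xi_1=0$ through a point of $V'$ over the origin maps onto that
axis. These components are therefore exactly those of type IV$_2$, and their places over
the origin are exactly their principal points.

Near the origin $v^2L_j=-\frac14+O(\xi_2)$, so $L_1/L_2$ is a unit equal to $1$ on
$\xi_2=0$. Thus, modulo an exact form, $\theta\wedge d\log(L_1/L_2)$ has no polar curve
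there apart from $\xi_1=0$. Now apply (R2) on $V'$.
\end{proof}

At each remaining point the assigned form is unambiguous, and we apply (R2). The outcome
is the following identity.
\begin{quote}
$(*)$\quad The residues along the branches of \emph{affine} polar curves, through the
exceptional points and the ordinary points of types II, III and IV, sum to zero.
\end{quote}
We show that the contributions are $\succeq0$. By symmetry it is enough to consider
$\varpi_1$. A branch $\p$ of $\Theta$ on which $L_1\neq0$ contributes
$-\ell_2\ord_\p L_1$, multiplied by the order of $L_2$ along the curve. At an exceptional
point of kind $1$ this is a positive multiple of $\ell_2$, and no other affine polar curve
passes through such a point.

For the ordinary points, note that $C$ covers a standard curve $C_0$. This is the
$t$-line in type IV, and the elliptic curve of $\bar y_+$ in types II and III, where
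$\bar y_-$ is a translate of $\bar y_+$. Let $f$ be regular on $V$, with a leading
coefficient that has a simple zero in $t$ at an ordinary point of $C_0$. Sum
$\ord_\p\epsilon$, with multiplicities, over the corresponding branches of $f=0$. By the
symmetry of intersection numbers, the sum is a number $n_B>0$ that depends only on $B$,
and it is shared among the points of $C$ in proportion to their ramification indices. We
measure contributions in units of $n_B$, and average over each fibre of $C\to C_0$ with
these weights. Put $\delta=\deg L_2$, so that $\delta=2$ in types II and IV.

\smallskip\noindent\emph{Zeros of the leading coefficient of $L_2$.}
There are four in each of types II and III$_1$, and none among the ordinary points of
type IV$_1$. At such a zero, $\bar L_1$ and the leading coefficient of $E_2$ do not
vanish. If $\ell_2\ne0$, then $\Theta$ is locally the divisor of $M_2-\ell_2$, whose
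leading coefficient has a simple zero. So each zero contributes $2\ell_2$.

\smallskip\noindent\emph{Zeros of $\bar q_1$.}
There are four, two and one in types II, III$_1$ and IV$_1$ respectively. At such a point
$x$ we have $\bar E_1\ne0$. Also $\bar p_2=0$ because $\bar g=0$, so the leading
coefficient of $L_2$ does not vanish (for type III$_1$ use Lemma \ref{three}). By
\eqref{sl2}, the divisor $L_1=0$ is locally the sum of the divisors $M_1=\ell_1$ and
$M_1=-\ell_1$. On these
\[
J'=E_1M_2\pm\ell_1\bigl(E_2+\tfrac12wL_2\bigr).
\]
By Lemma \ref{small} and the maximum principle, $J'/E_1$ is regular at $x$. Call its value
$\beta$. Then $M_2$ has a finite limit on each of the two divisors, and the two limits sum
to $2\beta$. Since $\ord_\p L_2=-\delta\ord_\p\epsilon$, the contribution of the zero is
\[
-\delta\,(\beta+\ell_2).
\]

Let $J_3$ be the coefficient of $\Lambda^3$ in $J$. It is regular at ordinary points. It
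vanishes at $x$ by \eqref{gJ}, because $\bar L_1=\bar M_1=\bar M_2=0$ there. As
$\bar L_1\sim\bar E_1t^2$, the number $\beta$ is the residue of $\sigma=J_3\,dt/\bar L_1$.

In type III$_1$, \eqref{gJ} gives $J_3=\pm\frac12\ell_2\bar M_1$, so $\beta=\pm\ell_2$.
In types II and IV$_1$, \eqref{JN} gives $\deg N\le-1$. The coefficient $N_{-1}$ of
$\Lambda^{-1}$ in $N$ satisfies
$\partial(\bar q_1\bar q_2N_{-1})=\ell_0\bar q_1\bar q_2$. At a principal point
$\bar L_j\sim-t^{-2}$, so $N_{-1}=-\ell_0t+O(t^2)$. By \eqref{JN}, the residue of $\sigma$
there is $\ell_0+\ell_1+\ell_2=2$. At a point over $t=\infty$ in type IV$_1$, the residue
of $\sigma=(J_3/\bar M_1)\,d\log\bar L_1$ is $\pm\ell_2$ by Lemma \ref{small}.

Now use the residue theorem on $C$. Type II has four principal points on $C_0$, so
$\sum\beta=-8$. Type IV$_1$ has two, so $\beta=-4-\varsigma\ell_2$, where
$\varsigma\in[-1,1]$ is an average of signs. The total contributions of the ordinary
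points are therefore
\begin{equation}\label{tot}
\begin{array}{ll}
\text{II}:&-2(-8+4\ell_2)+8\ell_2=16,\\[2pt]
\text{III}_1:&8\ell_2\quad\text{or}\quad(8-4\delta)\ell_2,\quad\text{with }\delta<2,\\[2pt]
\text{IV}_1:&8+2(\varsigma-1)\ell_2\ \succeq\ 4(\ell_0+\ell_1).
\end{array}
\end{equation}
By \eqref{alc} they are all $\succeq0$. Hence, by $(*)$, every contribution vanishes.

\subsection{End of the proof of Theorem \ref{T1}}

Using $R$, assume $\ell_1\preceq\ell_2$, so that $\ell_0+\ell_2\succ0$. Then \eqref{tot}
excludes types II and IV$_2$, and Lemma \ref{three} excludes III$_2$. Type III$_1$ is
excluded by \eqref{tot} if $\ell_2\ne0$, and by \eqref{tot} and Lemma \ref{three} if
$\ell_2=0$. So every component has type I or IV$_1$, and the latter can occur only for
$(\ell_1,\ell_2)=(0,2)$.

If $\ell_1=\ell_2=0$, Lemma \ref{one} gives case (d). Suppose then that $\ell_2\succ0$.
By $(*)$, the closure of $\Theta$ avoids the exceptional points. So it meets the boundary
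only at the zeros of $\bar y_+$ on components of type I.

Suppose that there is a component of type I, with $\eta$ and $k$ as in Lemma \ref{one}.
The polynomial
\[
\Phi_\eta=(L_1-L_2)^2+8\eta^2(L_1+L_2)+16\eta^4=16(y_+^2-\eta^2)(y_-^2-\eta^2)
\]
equals $32k\eta\,\bar y_+^2\Lambda^{-1}+o(\Lambda^{-1})$. By the maximum principle, both
$\Phi_\eta$ and $\Phi_\eta'$ are regular and vanish at each zero $x$ of $\bar y_+$. On
$\Theta$ we have $\Phi_\eta=(L_1+4\eta^2)^2$. Applying this to all components of type I,
we see that $L_1$ is bounded at every place of $\Theta$, hence constant on each
irreducible component.

Some irreducible component of $\Theta$ passes through $x$, since $\bar M_2(x)=0$ and
$\bar E_2(x)\neq0$. On it $L_1=-4\eta^2$, and then $\Phi_\eta'=16\eta^2\ell_2$. Therefore
$\eta=0$. It follows that $L_1-L_2=-4y_+y_-$ has degree at most $-2$, and so $M_1-M_2$
vanishes at $x$. On our curve $L_1=0$, so $M_1=\pm\ell_1$, while $M_2=\ell_2$. Thus
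$\ell_1=\ell_2$. All components now have type I, and $L_1-L_2$ has negative degree on each
of them. Being regular on $V$, it is zero. This is case (b).

Finally, suppose that there is no component of type I. Then $(\ell_1,\ell_2)=(0,2)$ and
$\Theta$ is empty. Hence $X_2=(M_2+\ell_2)/(2L_2)=2E_2/(M_2-\ell_2)$ is regular on $V$,
and so is
\[
L_1N^2=4E_1X_2^2+2wM_1X_2+w^2L_1 .
\]
This function has degree at most $0$ on every boundary component, because $\deg N\le-1$.
So it is a non-zero element of $K$. Its logarithmic derivative is $-2X_2$, which has degree
one. This contradiction completes the proof. \qed

\section{Special points}

\subsection{Algebraic solutions}

Take a solution that is algebraic over $\mathbb C(z)$. At a finite point $z_0$ it is either
holomorphic or has the leading terms \eqref{bal}, with $t=z-z_0$. The linearization of the
leading system about \eqref{bal} has only integer exponents. Indeed it is triangular: a pair
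$(X_j,L_j)$ with $b_j=0$ gives $t^{\mp2a_j}$, and the remaining exponents come from the
linearization of $\partial^2y=2y^3$ about $y=0$ or $y=\pm1/t$, with solutions $1,t$ or
$t^{-2},t^3$. The first fractional term of a Puiseux expansion would solve this
linearization, so there is none. The solution is therefore rational.

At infinity, \eqref{sys} leaves two possibilities for each $j$. Either $X_j=O(1/z)$ and
$U_j=O(z^{-2})$, or $L_j=O(1)$ and $U_j$ has even non-negative degree. If the second holds
for both indices, then $U_j\sim z$. If it holds for just one index $j$, then $U_j\sim-2z$.
Both are impossible, so
\[
L_j=-\frac z2+O(z^{-2}),\qquad X_j=\frac{\frac12-\ell_j}z+O(z^{-2}),\qquad
U_j=\frac{\frac14-\ell_j^2}{z^2}+O(z^{-3}).
\]
Since $h'=\frac14(U_1+U_2)-\frac z2$, summing residues over the finite poles gives
\[
\sum a_j=\tfrac12-\ell_j,\qquad\sum m_0=\tfrac14(\ell_1^2+\ell_2^2)-\tfrac18 .
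\]
Both sums are integers, and with \eqref{alc} this forces $\ell_1=\ell_2=\frac12$. Then
$\sum m_j=0$ for $j=0,1,2$. So there are no poles, and we obtain (i).

\subsection{Reduction to the second Painlev\'e equation}

Suppose that a non-algebraic solution lies in a tower whose steps are strongly normal or of
transcendence degree at most three. Let $K_{i+1}/K_i$ be the step at which it first becomes
algebraic. We claim that $0<\td<4$ over some $K$. This is clear unless the step is strongly
normal and the solution has transcendence degree four over $K_i$.

In that case, let $\tilde K$ be a copy of $K_{i+1}$ that is algebraically disjoint from it
over $K_i$. By strong normality \cite[Ch.~VI]{K}, the field $\tilde KK_{i+1}$ is generated
over $\tilde K$ by constants. Adjoining these one at a time lowers the transcendence degree
from $4$ to $0$ in steps of at most one. This proves the claim.

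So Theorem \ref{T1} applies to such a solution. The Corollary follows, since the algebraic
solutions lie on $\mathcal L_2$, and since on each line the generic member of (a), (b) or (c)
has transcendence degree two or three.

For Theorem \ref{T2} we use the following result \cite{NO,UW}. The equation
$y''=2y^3+xy+\alpha$ has classical solutions only when $2\alpha\in\mathbb Z$. For $\alpha=0$
the only one is $y=0$, and for $\alpha=\pm\frac12$ they are the solutions of
$y'=\pm(y^2+x/2)$. By scaling, this applies to $y''=2y^3+azy+b$ with $\alpha=b/a$, and the
Riccati equations become $y'=\pm(y^2+az/2)$.

In case (d) both $y_\pm$ would vanish, so $L_1=L_2=0$. The other cases give
\[
\begin{array}{lll}
\text{(a)}&X_1''=2X_1^3+2zX_1+\frac12\ell_1-1,&\alpha=\frac14(\ell_1-2),\\[2pt]
\text{(b)}&X_1''=2X_1^3+2zX_1+2\ell_1-1,&\alpha=\ell_1-\frac12,\\[2pt]
\text{(c)}&Z''=2Z^3-4zZ+\ell_2-\ell_1,&\alpha=\frac14(\ell_1-\ell_2).
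\end{array}
\]
By \eqref{alc}, only $\alpha=0,\pm\frac12$ can occur. Case (b) with $\alpha=0$ gives (i). The
remaining possibilities lie at intersections of the lines.

\subsection{The intersections}

\emph{$\mathcal L_1$ with $\mathcal L_2$.} Cases (a) and (b) with $\alpha=-\frac12$ give
$\ell_1=\ell_2=0$ and $L_1=L_2=0$. Then $X_1$ and $X_2$ solve $X'+X^2+z=0$ separately. This is
(ii), with $\tau=1$ and $\rho=\psi_1\psi_2$.

\emph{$\mathcal L_2$ with $\mathcal L_3$.} Case (b) with $\alpha=\frac12$ and case (c) with
$\alpha=0$ both give $\ell_1=\ell_2=1$, $X_1=X_2$, $X_1'=X_1^2+z$ and $L_j=-z-X_1^2$. This is
(iii), with $\tau=\psi$ and $\rho=1$ as in \cite{H3}.

\emph{$\mathcal L_1$ with $\mathcal L_3$.} Up to $R$, case (c) with $\alpha=\pm\frac12$ is the
point $(2,0)$, with $N=0$ and $Z'=Z^2-2z$. Thus $Z=-\phi'/\phi$ with $\phi''=2z\phi$. The last
equation of \eqref{sys2} becomes
\[
X_1'=X_1(X_1-Z),
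\]
whose general solution is $X_1=-\chi'/\chi$ with $\chi'=\kappa\phi$. Solving for $L_1$ and
$L_2$ gives (iv). Case (a) with $\alpha=0$ is its subfamily $\kappa=0$. Substitution gives
$h=\chi'/\chi-z^2/2$, so the tau-functions of the whole family are
\[
\tau=\chi\,e^{-z^3/6},\qquad\rho=\phi\,e^{-z^3/3}.
\]
For $\chi=1$ these reduce to the formulae in \cite{H3}. All four families are obtained by
solving linear equations, so they are classical. This completes the proof of Theorem
\ref{T2}. \qed

\end{document}
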